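\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\px}{{p(\cdot)}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of relaxation with variable exponent]
{A short proof of the relaxation formula for quasi-convex functionals
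with variable exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bertazzoni, Harjulehto, H\"ast\"o and
Zappale on the relaxation of $\int f(\nabla u)^{p(x)}\,dx$ for quasi-convex $f$
and an exponent which may equal $1$. The main point is that the standard smooth
approximation of a $\BV$-function is a recovery sequence, by Fatou's lemma.
No boundary regularity is needed, whereas an example shows that strong
$\log$-H\"older continuity cannot be replaced by the ordinary one.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{sect:introduction}

Energies which grow linearly at some points and superlinearly at others allow
discontinuities only in a prescribed part of the domain. After the image
restoration model of Chen, Levine and Rao \cite{CLR}, the energy
$\int|\nabla u|^{p(x)}\,dx$ with $\min p=1$ was analyzed by Harjulehto,
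H\"ast\"o, Latvala and Toivanen \cite{HHL, HHLT}. This convex theory now
covers generalized Orlicz growth \cite{EHH} and symmetric gradients
\cite{BDRZ}.

For quasi-convex integrands of linear growth, the relaxation in $\BV$ was found
by Ambrosio and Dal Maso \cite{ADM} and by Fonseca and M\"uller \cite{FM}.
Free discontinuity problems with a variable exponent bounded away from $1$ are
treated in \cite{ARS, SSS}. Bertazzoni, Harjulehto, H\"ast\"o and Zappale
\cite{BHHZ} combined quasi-convexity with an exponent that reaches $1$, and the
purpose of this note is to simplify the proof of their theorem.

For $u\in L^\px(\Omega;\R^m)$, the relaxed energy is
\[
\F(u,\Omega):=\inf\ \liminf_{h\to\infty}\int_\Omega f(\nabla u_h)^{p(x)}\,dx,
\]
where the infimum is over all sequences $u_h\in W^{1,\px}(\Omega;\R^m)$
converging to $u$ in $L^\px(\Omega;\R^m)$. The \emph{recession function} of $f$ is
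\[
f^\infty(\xi):=\limsup_{t\to\infty}\frac{f(t\xi)}{t}.
\]
The other notions in the statement are recalled in Definitions~\ref{def:log}
and~\ref{def:BV}.

\begin{theorem}\label{thm:main}
Suppose that $\Omega\subset\R^n$ is bounded and open, that
$p:\Omega\to[1,\infty)$ is strongly $\log$-H\"older continuous, and that
$f:\R^{m\times n}\to[0,\infty)$ has the following properties, for some
$\alpha, M>0$.
\begin{itemize}
\item[(H0)] $f$ is continuous and vanishes at the origin.
\item[(H1)] $f$ is quasi-convex:
$f(\xi)\le\int_{(0,1)^n}f(\xi+\nabla v)\,dx$ for all $\xi$ and all
$v\in W^{1,\infty}_0((0,1)^n;\R^m)$.
\item[(H2)] $f(\xi)\ge\alpha|\xi|$ for all $\xi$.
\item[(H3)] $f(\xi)\le M(1+|\xi|)$ for all $\xi$.
\end{itemize}
Then every $u\in\BV^\px(\Omega;\R^m)$ satisfies
\begin{equation}\label{eq:main}
\F(u,\Omega)=\int_\Omega f(\nabla u)^{p(x)}\,dx
+\int_{\{p=1\}}f^\infty\Big(\frac{dD^su}{d|D^su|}\Big)\,d|D^su|.
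\end{equation}
\end{theorem}

\begin{remark}\label{rem:strong}
This is \cite[Theorem~1.3]{BHHZ}, without the assumption that
$\partial\Omega$ is Lipschitz. The word ``strongly'' is missing from the
statement printed there. The strong condition is, however, announced in the
introduction of \cite{BHHZ} and assumed in the three results which make up its
proof (Propositions~4.2 and~4.4 and Lemma~4.8). Without this word the statement
is false, as we prove in Example~\ref{eg:log}. What remains true for all
$\log$-H\"older exponents is recorded in Remark~\ref{rem:log}.
\end{remark}

The principal simplification is in the inequality ``$\le$''. In \cite{BHHZ}
the set function $\F(u,\cdot)$ is first shown to be a measure, by a gluing
construction and the De Giorgi--Letta criterion; this rests on density and
norm equivalence theorems for $\BV^\px$. Its absolutely continuous and singular
parts are then estimated separately, the latter with the theorems of Reshetnyak
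and Alberti. We use none of these steps. We take the usual smooth approximation
$u_h$ of \cite{AG, MS} and write $\nabla u_h=a_h+b_h$, where $b_h$ comes from
$D^su$. For every $\lambda>1$ and large $h$ the differences
\[
f(\nabla u_h)^{p(x)}-\lambda f^\infty(b_h)
\]
have a common integrable majorant, so Fatou's lemma gives both terms of
\eqref{eq:main} at once. Subtracting the concentrating part in this way is the
device behind the Brezis--Lieb lemma \cite{BL}. The idea that strong
$\log$-H\"older continuity turns the power of a mollified derivative into a
factor close to $1$ is taken from \cite{BHHZ, HHL, HHLT}.

For the inequality ``$\ge$'', the authors of \cite{BHHZ} continue $t^{p(x)}$ by
a tangent line for large $t$, and apply a semicontinuity theorem for
$x$-dependent integrands \cite{BDG}. We use the tangent lines alone. Then it
is enough to know the classical semicontinuity theorem for $f$ itself
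(Lemma~\ref{lem:lsc}), in which no exponent appears. This is the only
substantial result that we quote. It is stated in
Section~\ref{sect:preliminaries} with two elementary lemmas. The approximation
is constructed in Section~\ref{sect:BV}, and the theorem is proved in
Section~\ref{sect:proof}.

\section{Preliminaries}\label{sect:preliminaries}

Throughout, $\Omega\subset\R^n$ is bounded and open, $q'$ is the H\"older
conjugate of $q$, and $c$ is a constant whose value may vary. Functions in
$C_0$, $C^1_0$ and $C^\infty_0$ have compact support. We write $\eta_\delta$
for the standard mollifier; thus $\int\eta_\delta\,dx=1$ and
$0\le\eta_\delta\le c\,\delta^{-n}\chi_{B(0,\delta)}$.

\subsection*{Variable exponent spaces}

Let $p:\Omega\to[1,\infty)$ be continuous with $p^+:=\sup p<\infty$. The set
$Y:=\{p=1\}$ is then closed in $\Omega$. The function
$\phi(x,t):=\frac1{p(x)}t^{p(x)}$ has the conjugate
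$\phi^*(x,s):=\sup_{t\ge0}\,(st-\phi(x,t))$. We note that
$\phi^*(x,s)=\frac1{p'(x)}s^{p'(x)}$ for $x\notin Y$, and that
$\phi^*(x,1)\le1$ for all $x$. For $\psi\in\{\phi,\phi^*\}$ we set
\[
\varrho_\psi(v):=\int_\Omega\psi(x,|v|)\,dx
\quad\text{and}\quad
\|v\|_\psi:=\inf\{t>0\mid\varrho_\psi(v/t)\le1\}.
\]
The norm $\|\cdot\|_\px:=\|\cdot\|_\phi$ defines the Banach space
$L^\px\subset L^1$, and $W^{1,\px}$ is the corresponding Sobolev space. Since
$p$ is bounded, $v\in L^\px$ if and only if $\int_\Omega|v|^{p(x)}\,dx<\infty$,
and $\|v_h\|_\px\to0$ if and only if $\int_\Omega|v_h|^{p(x)}\,dx\to0$.

\begin{definition}\label{def:log}
We call $p$ \emph{$\log$-H\"older continuous} if, for some constant $C_p$,
\[
|p(x)-p(y)|\,\log\big(e+\tfrac1{|x-y|}\big)\le C_p
\]
for all distinct $x,y\in\Omega$. We call it \emph{strongly $\log$-H\"older
continuous} if, moreover, $C_p$ can be replaced by $\omega(|x-y|)$ whenever
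$y\in Y$, where $\omega$ is a function with $\omega(r)\to0$ as $r\to0$.
\end{definition}

Such exponents are continuous and bounded. The next fact is standard
\cite[Theorem~4.6.4]{DHHR}; we recall the usual argument.

\begin{lemma}\label{lem:mollify}
If $p$ is $\log$-H\"older continuous and $v\in L^\px(\Omega;\R^k)$ has compact
support in $\Omega$, then $\eta_\delta*v\to v$ in $L^\px$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Let $x\in\Omega$, $\delta<1$ and $q:=\inf_{B(x,\delta)\cap\Omega}p$. We have
$|\eta_\delta*v|\le c\,\delta^{-n}$ and $\delta^{-n(p(x)-q)}\le e^{nC_p}$, so by
Jensen's inequality
\[
|\eta_\delta*v(x)|^{p(x)}\le c\,|\eta_\delta*v(x)|^{q}
\le c\,\big(1+\eta_\delta*|v|^{\px}(x)\big).
\]
The right-hand side converges in $L^1(\Omega)$ and $\eta_\delta*v\to v$ a.e.
Hence $\int_\Omega|\eta_\delta*v-v|^{p(x)}\,dx\to0$ by Vitali's convergence
theorem.
\end{proof}

\subsection*{Functions of linear growth}

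For $u\in\BV(\Omega;\R^m)$ we write the Lebesgue decomposition of the
derivative as $Du=\nabla u\,dx+D^su$, and we abbreviate
\[
\sigma:=\frac{dD^su}{d|D^su|}
\quad\text{and}\quad
f(Du):=f(\nabla u)\,dx+f^\infty(\sigma)\,|D^su|.
\]
The following is the lower bound in the theorem of Ambrosio and Dal Maso
\cite{ADM}; see also \cite[Theorem~5.47]{AFP}.

\begin{lemma}[Lower semicontinuity]\label{lem:lsc}
Let $f$ satisfy \textup{(H0)--(H3)} and let $A\subset\R^n$ be bounded and open.
If $u_h\in W^{1,1}(A;\R^m)$ converge in $L^1$ to $u\in\BV(A;\R^m)$, then
\[
f(Du)(A)\le\liminf_{h\to\infty}\int_Af(\nabla u_h)\,dx.
\]
\end{lemma}

A quasi-convex function $f\ge 0$ with (H3) is Lipschitz continuous
\cite[Lemma~5.42]{AFP}, say with constant $L$. It follows from its definition
that $f^\infty$ is $L$-Lipschitz and positively $1$-homogeneous.

\begin{lemma}\label{lem:pointwise}
Let $f$ satisfy \textup{(H0)--(H3)}. For every $\lambda>1$ there is $c_\lambda$
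such that
\[
f(a+b)^q\le\lambda f^\infty(b)^q+c_\lambda(1+|a|^q)
\]
for all $a,b\in\R^{m\times n}$ and $q\in[1,p^+]$.
\end{lemma}

\begin{proof}
Define $\kappa>1$ by $\kappa^{2p^+}=\lambda$. The $L$-Lipschitz functions
$\xi\mapsto\sup_{t\ge T}f(t\xi)/t$ decrease to $f^\infty$ as $T\to\infty$. The
convergence is thus uniform on the unit sphere, where $f^\infty\ge\alpha$.
Hence $f(b)\le\kappa f^\infty(b)$ for large $|b|$, and so
\[
f(a+b)\le f(b)+L|a|\le\kappa f^\infty(b)+c\,(1+|a|)
\]
for all $a$ and $b$. It remains to use
$(s+t)^q\le(\kappa s)^q+(\kappa't)^q$, which holds for $s,t\ge0$ since
$s+t\le\max\{\kappa s,\kappa't\}$.
\end{proof}

\section{BV-type spaces}\label{sect:BV}

We use the definition by duality from \cite{BHHZ, EHH}, with the divergence
taken row by row.

\begin{definition}\label{def:BV}
The space $\BV^\px(\Omega;\R^m)$ consists of those $u\in L^\px(\Omega;\R^m)$ for
which
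\[
V_\px(u):=\sup\bigg\{\int_\Omega u\cdot\Div w\,dx\,\Big|\,
w\in C^1_0(\Omega;\R^{m\times n}),\ \|w\|_{\phi^*}\le1\bigg\}<\infty.
\]
\end{definition}

We need only one of the inclusions in \cite[Theorem~3.8]{BHHZ}. It follows by
testing with the extremal of Young's inequality, cf.\ \cite[Section~6]{EHH}.

\begin{lemma}\label{lem:structure}
Let $p$ be continuous and bounded, and let $u\in\BV^\px(\Omega;\R^m)$. Then
$u\in\BV(\Omega;\R^m)$, $\nabla u\in L^\px$ and $|D^su|(\Omega\setminus Y)=0$.
\end{lemma}

\begin{proof}
By scaling we may assume that $V_\px(u)\le1$. If $w\in C^1_0$ and
$\varrho_{\phi^*}(w)<\infty$, then $-w/(1+\varrho_{\phi^*}(w))$ is admissible in
Definition~\ref{def:BV}, by convexity. Thus
$-\int_\Omega u\cdot\Div w\,dx\le1+\varrho_{\phi^*}(w)$. The right-hand side is
at most $1+|\Omega|$ when $|w|\le1$. Hence $u\in\BV(\Omega;\R^m)$ and
\begin{equation}\label{eq:dual}
\int_\Omega w\cdot dDu\le1+\varrho_{\phi^*}(w).
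\end{equation}
In the open set $\Omega\setminus Y$ the exponent $p'$ is locally bounded. By
bounded approximation $(dx+|Du|)$-almost everywhere, \eqref{eq:dual} therefore
extends to bounded Borel functions $w$ with compact support in
$\Omega\setminus Y$.

Let $N$ be a Borel set with $|N|=0=|D^su|(\Omega\setminus N)$. For a compact
set $S\subset\Omega\setminus Y$ and $t>0$, put
$E:=\{x\in S\setminus N\mid0<|\nabla u|\le t\}$. With
$w:=t\sigma\chi_{S\cap N}+|\nabla u|^{p(x)-2}\nabla u\,\chi_E$, inequality
\eqref{eq:dual} becomes
\[
t\,|D^su|(S)+\int_E\tfrac1{p(x)}|\nabla u|^{p(x)}\,dx\le1.
\]
Letting $t\to\infty$ and $S\nearrow\Omega\setminus Y$, we get
$|D^su|(\Omega\setminus Y)=0$ and $\nabla u\in L^\px(\Omega\setminus Y)$. In $Y$
the function $|\nabla u|^{p(x)}=|\nabla u|$ is integrable as well.
\end{proof}

Next we run the construction of Meyers--Serrin \cite{MS} and
Anzellotti--Giaquinta \cite{AG}, keeping the two parts of $Du$ apart.
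Property (2) is an easy case of Reshetnyak's continuity theorem \cite{Res},
which we check directly.

\begin{lemma}[Smooth approximation]\label{lem:approx}
Let $p$ be strongly $\log$-H\"older continuous, let $u\in\BV^\px(\Omega;\R^m)$,
and let $g:\R^{m\times n}\to[0,\infty)$ be $L$-Lipschitz and positively
$1$-homogeneous. There are $u_h\in C^\infty(\Omega;\R^m)$ such that $u_h\to u$
in $L^\px$ and $\nabla u_h=a_h+b_h$, where
\begin{enumerate}
\item $a_h\to\nabla u$ and $b_h\to0$ a.e., and $\sup_h|a_h|\in L^\px(\Omega)$;
\item $\displaystyle\limsup_{h\to\infty}\int_\Omega g(b_h)\,dx
\le\int_Yg(\sigma)\,d|D^su|$;
\item given $\lambda>1$, we have $g(b_h)^{p(x)}\le\lambda g(b_h)$ in $\Omega$
for all large $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a locally finite cover of $\Omega$ by open sets $U_i\subset\subset\Omega$,
$i\ge1$, and a partition of unity $\psi_i\in C^\infty_0(U_i;[0,1])$. Then
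\[
D(\psi_iu)=v_i\,dx+\psi_iD^su,
\quad\text{where}\quad
v_i:=\psi_i\nabla u+u\otimes\nabla\psi_i,
\]
and $\sum_iv_i=\nabla u$. By Lemma~\ref{lem:structure}, $v_i\in L^\px$ and
$D^su$ is concentrated on $Y$. As $D^su$ is singular,
\[
|\eta_\delta*(\psi_iD^su)(x)|\le c\,\delta^{-n}|D^su|(B(x,\delta))\to0
\quad\text{for a.e.\ $x$ as $\delta\to0$}.
\]
Given $h$, this and Lemma~\ref{lem:mollify} let us choose
$\delta_i<\min\{\frac1h,\dist(\supp\psi_i,\partial U_i)\}$ so small that each of
\[
\|\eta_{\delta_i}*(\psi_iu)-\psi_iu\|_\px,\quad
\|\eta_{\delta_i}*v_i-v_i\|_\px,\quad
\big\|\min\{1,|\eta_{\delta_i}*(\psi_iD^su)|\}\big\|_{1}
\]
is at most $2^{-i-h}$. We define the locally finite sums
\[
u_h:=\sum_i\eta_{\delta_i}*(\psi_iu),\quad
a_h:=\sum_i\eta_{\delta_i}*v_i,\quad
b_h:=\sum_i\eta_{\delta_i}*(\psi_iD^su).
\]
Then $\nabla u_h=a_h+b_h$, and $\|u_h-u\|_\px$, $\|a_h-\nabla u\|_\px$ and
$\|\min\{1,|b_h|\}\|_1$ are at most $2^{-h}$. Thus
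$\sum_h|a_h-\nabla u|\in L^\px$ and $\sum_h\min\{1,|b_h|\}\in L^1$, which
gives (1).

For the other two claims we write
\[
b_h(x)=\int_YK_h(x,y)\,\sigma(y)\,d|D^su|(y),\qquad
K_h(x,y):=\sum_i\eta_{\delta_i}(x-y)\,\psi_i(y).
\]
Since $\eta_\delta(z)\le c\,|z|^{-n}$ whatever the value of $\delta$, the kernel
satisfies
\begin{equation}\label{eq:kernel}
\int_\Omega K_h(x,y)\,dx=1
\quad\text{and}\quad
0\le K_h(x,y)\le\frac{c}{|x-y|^n}\,\chi_{\{|x-y|<1/h\}},
\end{equation}
with $c$ independent of $h$.

To prove (2), let $\tau\in C_0(\Omega;\R^{m\times n})$ and
$k_h(x):=\int_YK_h(x,y)\,d|D^su|(y)$. By the assumptions on $g$,
\begin{align*}
g(b_h(x))&\le k_h(x)\,g(\tau(x))+L\,|b_h(x)-k_h(x)\tau(x)|\\
&\le\int_YK_h(x,y)\,\big[g(\sigma(y))+2L\,|\sigma(y)-\tau(x)|\big]\,d|D^su|(y).
\end{align*}
We integrate in $x$ and use \eqref{eq:kernel} and the uniform continuity of
$\tau$ to get
\[
\limsup_{h\to\infty}\int_\Omega g(b_h)\,dx
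\le\int_Yg(\sigma)\,d|D^su|+2L\int_Y|\sigma-\tau|\,d|D^su|.
\]
The last term can be made arbitrarily small, as $C_0$ is dense in
$L^1(|D^su|)$.

Claim (3) is trivial at points where $p(x)=1$ or $b_h(x)=0$. At any other
point $x$, \eqref{eq:kernel} gives $0<\dist(x,Y)<\frac1h$ and
$|b_h(x)|\le c\,|D^su|(Y)\dist(x,Y)^{-n}$. Choose $y\in Y$ with
$r:=|x-y|<2\dist(x,Y)<\frac2h$. For large $h$, independently of $x$, we then
have $g(b_h(x))\le c\,r^{-n}\le(e+\frac1r)^{n+1}$. Strong $\log$-H\"older
continuity now yields
\begin{equation}\label{eq:factor}
g(b_h(x))^{p(x)-1}\le e^{(n+1)\,\omega(r)}.
\end{equation}
Since $r<\frac2h$, the right-hand side is at most $\lambda$ for large $h$.
\end{proof}

\section{Proof of main result}\label{sect:proof}

For $u\in\BV(\Omega;\R^m)$ we denote the right-hand side of \eqref{eq:main} by
$F(u)$. The lower bound is obtained by taking a supremum of countably many
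affine minorants, as is customary for convex functionals of measures
\cite[Section~2.6]{AFP}.

\begin{proposition}\label{prop:lower}
Let $p$ be continuous and bounded, and let $f$ satisfy \textup{(H0)--(H3)}. If
$u_h\in W^{1,1}(\Omega;\R^m)$ converge in $L^1$ to $u\in\BV(\Omega;\R^m)$, then
\[
F(u)\le\liminf_{h\to\infty}\int_\Omega f(\nabla u_h)^{p(x)}\,dx.
\]
\end{proposition}

\begin{proof}
Passing to a subsequence, we may assume that the right-hand side is a finite
limit and that the measures $f(\nabla u_h)^{p(x)}\,dx$ converge weakly* in
$\Omega$ to a measure $\mu=\mu^a\,dx+\mu^s$, with $\mu^s$ singular. It suffices
to show that $F(u)\le\mu(\Omega)$.

For non-negative $w\in C_0(\Omega)$, Lemma~\ref{lem:lsc} in the open sets
$\{w>t\}$ and Fatou's lemma give
\[
\int_\Omega w\,df(Du)=\int_0^\infty f(Du)(\{w>t\})\,dt
\le\liminf_{h\to\infty}\int_\Omega w\,f(\nabla u_h)\,dx.
\]
Fix a number $s>0$. By convexity,
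\[
t^p\ge ps^{p-1}t-(p-1)s^p\quad\text{for all }t\ge0.
\]
We take $t=f(\nabla u_h)$, integrate against a non-negative
$\zeta\in C_0(\Omega)$, and let $h\to\infty$, using the previous estimate with
$w=\zeta ps^{p-1}$. As $\zeta$ is arbitrary, we obtain the inequality of
measures
\[
\mu\ge ps^{p-1}f(Du)-(p-1)s^p\,dx.
\]
Its singular part, with $s=1$, shows that $\mu^s\ge f^\infty(\sigma)\,|D^su|$.
Its absolutely continuous part shows that, at almost every point,
\[
\mu^a\ge ps^{p-1}f(\nabla u)-(p-1)s^p\quad\text{for all rational }s>0.
\]
Letting $s\to f(\nabla u(x))$ we get $\mu^a\ge f(\nabla u)^{p(x)}$ a.e. Hence
$\mu(\Omega)\ge F(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:structure}, $u\in\BV(\Omega;\R^m)$ and $F(u)<\infty$. Since
$L^\px$ embeds in $L^1$, Proposition~\ref{prop:lower} gives
$F(u)\le\F(u,\Omega)$.

Conversely, take $u_h$, $a_h$ and $b_h$ from Lemma~\ref{lem:approx} with
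$g=f^\infty$, and set $G:=\sup_h|a_h|$. Fix $\lambda>1$. By
Lemmas~\ref{lem:pointwise} and~\ref{lem:approx}(3), for all large $h$,
\[
f(\nabla u_h)^{p(x)}-\lambda^2f^\infty(b_h)\le c_\lambda\big(1+G^{p(x)}\big).
\]
By Lemma~\ref{lem:approx}(1), the right-hand side is integrable and the
left-hand side tends to $f(\nabla u)^{p(x)}$ a.e. Fatou's lemma and
Lemma~\ref{lem:approx}(2) therefore imply that
\[
\limsup_{h\to\infty}\int_\Omega f(\nabla u_h)^{p(x)}\,dx
\le\int_\Omega f(\nabla u)^{p(x)}\,dx+\lambda^2\int_Yf^\infty(\sigma)\,d|D^su|.
\]
In particular, $u_h\in W^{1,\px}(\Omega;\R^m)$ for large $h$ by (H2), so the
sequence is admissible for $\F(u,\Omega)$. Letting $\lambda\to1$, we conclude
that $\F(u,\Omega)\le F(u)$.
\end{proof}

We finish by justifying Remark~\ref{rem:strong}.

\begin{remark}\label{rem:log}
The strong condition was used only in \eqref{eq:factor}. If $p$ is merely
$\log$-H\"older continuous, then \eqref{eq:factor} holds with $C_p$ in place of
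$\omega(r)$, and the same proof gives
\[
F(u)\le\F(u,\Omega)\le\int_\Omega f(\nabla u)^{p(x)}\,dx
+e^{(n+1)C_p}\int_Yf^\infty(\sigma)\,d|D^su|
\]
for all $u\in\BV^\px(\Omega;\R^m)$. Thus \eqref{eq:main} still holds when
$D^su=0$.
\end{remark}

A factor larger than $1$ can really occur. That $\log$-H\"older continuity is
too weak for $\BV$-type spaces was observed in \cite[Section~3]{HHL} and in
\cite{EHH}; the next example adapts this observation to $\F$.

\begin{example}\label{eg:log}
Let $\Omega:=(-e^{-2},e^{-2})\times(0,1)^{n-1}$, $m=1$, $f(\xi):=|\xi|$ and
\[
p(x):=1+\theta(|x_1|),\quad\text{where}\quad
\theta(t):=\frac1{\log(1/t)},\quad\theta(0):=0.
\]
Since $\theta$ is increasing and concave in $[0,e^{-2}]$, we have
$|\theta(s)-\theta(t)|\le\theta(|s-t|)$ there, so $p$ is $\log$-H\"older
continuous. For $u:=\chi_{\{x_1>0\}}$ we have $F(u)=1$. We claim that
$u\in\BV^\px(\Omega)$ and $\F(u,\Omega)=e$.

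The functions $u_r:=\min\{1,\max\{0,x_1/r\}\}$ converge to $u$ in $L^\px$ as
$r\to0$, and
\[
\int_\Omega|\nabla u_r|^{p(x)}\,dx=\int_0^rr^{-1-\theta(t)}\,dt
\le r^{-\theta(r)}=e.
\]
Thus $\F(u,\Omega)\le e$. If $w\in C^1_0$ and $\|w\|_{\phi^*}\le1$, then
$\varrho_{\phi^*}(w)\le1$, and Young's inequality gives
\[
\int_\Omega u\Div w\,dx=-\lim_{r\to0}\int_\Omega\nabla u_r\cdot w\,dx\le e+1.
\]
Hence $u\in\BV^\px(\Omega)$.

Now let $1<\beta<e$. Then $\beta^{p'(x)}=\beta\,|x_1|^{-\log\beta}$ is
integrable in $\Omega$, and $t^{p(x)}\ge\beta t-\beta^{p'(x)}$ for $x_1\ne0$ by
Young's inequality. Suppose that $v_h\in W^{1,\px}(\Omega)$ converge to $u$ in
$L^\px$. The lower semicontinuity of the total variation in
$S_r:=\Omega\cap\{|x_1|<r\}$ yields
\[
\liminf_{h\to\infty}\int_\Omega|\nabla v_h|^{p(x)}\,dx
\ge\beta\,|Du|(S_r)-\int_{S_r}\beta^{p'(x)}\,dx.
\]
Here $|Du|(S_r)=1$. Letting $r\to0$ and then $\beta\to e$, we obtain
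$\F(u,\Omega)\ge e$.
\end{example}

\end{document}
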